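\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\sr}{\mathsf r}
\newcommand{\eps}{\varepsilon}
\newcommand{\ein}{\eta_{\rm in}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Note}
\numberwithin{equation}{section}

\title[Averaging with a continuum of equilibria]{Averaging for multi-scale McKean--Vlasov equations\\ with a continuum of equilibria}
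\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider slow-fast systems whose fast component is a McKean--Vlasov process with a manifold of invariant measures, as happens when a phase transition breaks a continuous symmetry. No contractivity, weak interaction or reversibility is assumed, only linear stability transversally to the manifold. The averaged dynamics is then not closed in the slow variable and its law: it contains a hidden variable on the manifold, whose equation we identify. For $N$ particles and scale separation $\eps$, the hidden variable feels a noise of variance $1/(N\eps)$. Hence the McKean--Vlasov equation describes the particles if and only if $N\eps\to\infty$, and for $N\eps$ of order one a common noise emerges from the independent ones. The strong error has the optimal order $\eps^{1/2}$. For plane rotators we also follow the limit through repeated phase transitions.

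\vspace{5pt}\noindent
{\sc Keywords:} Multiscale SDEs; McKean--Vlasov equations; averaging; phase transitions; common noise.

\vspace{5pt}\noindent
{\sc AMS Classification (MSC 2020):} 60H10; 60K35; 35Q84; 82C26.
\end{abstract}
\maketitle

\section{Introduction}
We study the limit $\eps\to0$ of the system
\begin{equation}\label{MV}
\begin{cases}
dX_t=v(X_t,Y_t)\,dt+\sqrt{2\kappa}\,dB_t,\\
dY_t=\eps^{-1}b(X_t,Y_t,\eta_t)\,dt+\sqrt{2/\eps}\,dW_t,\qquad \eta_t=\mathcal L(X_t,Y_t),
\end{cases}
\end{equation}
together with that of its particle approximation
\begin{equation}\label{PS}
\begin{cases}
dX^i_t=v(X^i_t,Y^i_t)\,dt+\sqrt{2\kappa}\,dB^i_t,\\
dY^i_t=\eps^{-1}b(X^i_t,Y^i_t,\eta_t)\,dt+\sqrt{2/\eps}\,dW^i_t,\qquad \eta_t=\frac1N\sum_{j=1}^N\delta_{(X^j_t,Y^j_t)}.
\end{cases}
\end{equation}
Here $\kappa\ge0$. The slow variable lies in $\R^d$, the coefficients are periodic in it, and its laws are taken on the torus $\T^d$. The fast variable lies on a closed connected Riemannian manifold $\M$, such as a torus or a sphere, and its noise has generator $\eps^{-1}\Delta_y$. The noises and the initial data are all independent, and each initial datum has law $\ein$. We regard \eqref{MV} as the case $N=\infty$ of \eqref{PS}.

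Aleksian and Ottobre \cite{AO} showed that, for a contractive fast drift, $v$ must be averaged against a self-consistent family $\Pi^{x,\rho}$ which depends on the law $\rho$ of the slow variable. The same limit was found, with rates, by Hou, Li and Xie \cite{HLX} for weak interaction; see also \cite{RSX,LWX,SWY}. The hypotheses of \cite{AO,HLX} are designed to exclude phase transitions. Whether the limits $N\to\infty$ and $\eps\to0$ commute is left aside in \cite[Section 2.1]{AO}.

In many basic models, among them the Kuramoto, Heisenberg and Onsager models and translation invariant interactions on a torus, a phase transition produces a continuum of equilibria $\Pi^{x,\rho,\theta}$, with $\theta$ in a manifold $\Sigma$. The stationary equation then does not say which of them to average against. Our main result, Theorem \ref{main}, shows that the coarse grained dynamics is
\begin{equation}\label{eff}
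\begin{cases}
d\bar X_t=\bar v(\bar X_t,\bar\rho_t,\bar\theta_t)\,dt+\sqrt{2\kappa}\,dB_t,\qquad \bar\rho_t=\mathcal L(\bar X_t\mid\beta),\\[2pt]
d\bar\theta_t=\big(V+\lambda^{-1}J\big)(\bar\rho_t,\bar\theta_t)\,dt+\sqrt{2/\lambda}\;\Gamma(\bar\rho_t,\bar\theta_t)^{1/2}\,d\beta_t,
\end{cases}
\qquad \lambda=N\eps,
\end{equation}
where $\bar v(x,\rho,\theta)=\int v(x,y)\Pi^{x,\rho,\theta}(y)\,dy$, the coefficients $V,J,\Gamma$ are given in \eqref{coef}, and $\beta$ is a Brownian motion shared by all the particles. There are three regimes.
\begin{itemize}
\item If $N\eps\to\infty$, and in particular for \eqref{MV}, the limit is a McKean--Vlasov SDE coupled to an ODE for the hidden variable $\bar\theta$.
\item If $N\eps\to\lambda\in(0,\infty)$, the limit is a \emph{conditional} McKean--Vlasov SDE, although \eqref{PS} has no common noise.
\item If $N\eps\to0$ and $\eps$ is not exponentially small in $N$, the hidden variable is averaged out in its turn.
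\end{itemize}
The theorem applies near every minimiser of a symmetric free energy which is nondegenerate modulo the symmetry (Proposition \ref{grad}). For plane rotators, Theorem \ref{rot} goes further and lets the slow motion carry the system back and forth across the critical point, where $\Sigma$ collapses. There \eqref{MV} orders with a delay and remembers its phase, while at $N\eps\to\lambda$ the particles order at once with a uniformly distributed phase.

Let us describe the closest earlier work. Applying It\^o's formula to the limit map of the fast flow is Katzenberger's idea \cite{Ka}. For identical rotators with no slow variable, Brownian motion of the phase at times of order $N$ was proved by Dahms \cite{Da} and by Bertini, Giacomin and Poquet \cite{BGP}. Lu\c con and Poquet \cite{LP} treated limit cycles by means of an isochron map on a negative Sobolev space, a device we also use. Exponentially long confinement near stable equilibria is studied in \cite{CC,Ba}. In these works on particle systems the phase is not coupled to a slow process. Averaging with several invariant measures is considered in \cite{GOPS} for a finite-state fast process. Non-commutation caused by a phase transition appears in \cite{DGP} for a homogenisation problem, and common noise generated by a different mechanism, collective random kicks, in \cite{BL}. The drift $V$ is related to the geometric phases of dissipative systems \cite{La}. The delay of a bifurcation, and its suppression by noise, are classical in finite dimension \cite{Ne,BG}. To our knowledge, averaging for a fast McKean--Vlasov process with a continuum of equilibria has not been treated before. We work with compact state spaces and smooth coefficients, so our results do not contain those of \cite{AO,HLX}.

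Section \ref{s:heur} gives heuristics, and Section \ref{s:main} the assumptions and results. Sections \ref{s:aux}--\ref{s:rot} contain the proofs.

\section{Heuristics}\label{s:heur}
Write $z=(x,y)$ and
\[
\cG_\eta=\Delta_y+b(\cdot,\eta)\cdot\nabla_y,\qquad Q(\eta)=\cG_\eta^*\eta,\qquad R(\eta)=\kappa\Delta_x\eta-\nabla_x\cdot(v\eta).
\]
The empirical measure solves
\[
d\eta_t=\eps^{-1}Q(\eta_t)\,dt+R(\eta_t)\,dt+\text{noise of size }(N\eps)^{-1/2}.
\]
Let $S_t$ be the \emph{frozen flow} $\partial_t\eta=Q(\eta)$. It gives the joint law of the frozen process of \cite{AO} and of its random parameter, and it preserves the $x$-marginal, which we denote by $p\eta$. If $S_t\eta$ tends to the equilibrium with label $\Theta(\eta)$, then $\Theta$ is a second conserved quantity. So $\Theta(\eta_t)$ is not moved by $\eps^{-1}Q$. It is moved at order one by $R$, and no restoring force acts on the noise it receives. This suggests \eqref{eff}.

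For example, let $d=1$, $\M=\T$, $v=\cos y$ and $b=a\int\sin(y'-y)\,\eta(dz')$ with a constant $a>2$. The equilibria are the uniform law and the rotations of a profile with magnetisation $\sr>0$. Then $\bar v=\sr\cos\bar\theta_t$, where $\bar\theta_t=\theta_0+\sqrt{2\Gamma/\lambda}\,\beta_t$. In the three regimes the slow particles have, respectively, a constant drift, a common random drift, and no drift.

\section{Assumptions and main results}\label{s:main}
Fix an integer $s>2+\frac12\max(d,\dim\M)$. Let $H$ be the space of distributions on $\T^d\times\M$ with norm
\[
\|h\|=\|(1-\Delta_x)^{-s/2}(1-\Delta_y)^{-s/2}h\|_{L^2},
\]
and let $\hat H$ be the same space with $3s$ in place of $s$. On $\T^d$, $\|\cdot\|$ is the norm of $H^{-s}$. The map $z\mapsto\delta_z$ is $C^2$ into $H$ and $C^{2s+2}$ into $\hat H$, and $C^{2s}\subset H^*$. The set $\cP$ of probability measures is compact in $H$, and $Q,R:\cP\to H$ are continuous, hence bounded.

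\begin{assu}\label{assu} We assume the following.
\begin{enumerate}
\item $v$ is smooth, and $\eta\mapsto b(\cdot,\eta)$ is smooth from $\hat H$ to $C^j$ for every $j$.
\item There are a closed connected manifold $\Sigma\subset\R^k$, a relatively open set $\cU\subset\cP(\T^d)$, and measures
\[
\mu^{\rho,\theta}=\rho(dx)\,\Pi^{x,\rho,\theta}(y)\,dy\in\cP,\qquad \rho\in\cU,\ \theta\in\Sigma .
\]
The map $(\rho,\theta)\mapsto\Pi^{\cdot,\rho,\theta}$ extends smoothly, with values in every $C^j$, to $\rho$ in a neighbourhood of $\cU$ in $H^{-3s}(\T^d)$. There $\int\Pi\,dy=1$, $Q(\mu^{\rho,\theta})=0$, and $\theta\mapsto\mu^{\rho,\theta}$ is an embedding.
\item For $\rho\in\cU$ and $\theta\in\Sigma$, let $L=DQ(\mu^{\rho,\theta})$ act on the complex measures $g(x,y)\rho(dx)dy$ with $g$ smooth and $\int g\,dy=0$. Then $L$ has no nonzero eigenvalue with nonnegative real part, and $\ker L^2$ is the tangent space $\operatorname{Ran}\partial_\theta\mu^{\rho,\theta}$.
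\end{enumerate}
\end{assu}

\begin{rem}
Condition (1) holds for every smooth pair interaction. Condition (3) is linear stability transversally to $\Sigma$, also called normal stability \cite{PSZ}. Other equilibria may exist, and $\Sigma$ may be a point.
\end{rem}

\begin{prop}[The phase map]\label{phase}
Under Assumption \ref{assu} there are an open set $\cO\subset H$ containing all $\mu^{\rho,\theta}$, $\rho\in\cU$, and a map $\Theta:\cO\to\Sigma$, smooth for the norm of $\hat H$, such that
\[
S_t\eta\to\Phi(\eta):=\mu^{p\eta,\Theta(\eta)}\qquad(t\to\infty).
\]
The map $\eta\mapsto(S_t\eta-\Phi(\eta))_{t\ge0}$ is smooth from $\cO$ to $L^2(0,\infty;H)$. At $\mu=\mu^{\rho,\theta}$, the derivative $D\Theta(\mu)$ is characterised by
\begin{equation}\label{adj}
D\Theta\,L=0,\qquad D\Theta\,\partial_\rho\mu=0,\qquad D\Theta\,\partial_\theta\mu=\mathrm{Id}.
\end{equation}
\end{prop}

With $\phi_\eta(z)=D\Theta(\eta)[\delta_z]$ and an orthonormal frame $(\partial_l)$ of $\M$, set
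\begin{equation}\label{coef}
\begin{gathered}
V(\eta)=\la\eta,\;v\cdot\nabla_x\phi_\eta+\kappa\Delta_x\phi_\eta\ra,\qquad
\Gamma(\eta)=\Big\la\eta,\;\sum_l\partial_l\phi_\eta\otimes\partial_l\phi_\eta\Big\ra,\\
J(\eta)=\Big\la\eta,\;\sum_lD^2\Theta(\eta)[\partial_l\delta_z,\partial_l\delta_z]\Big\ra .
\end{gathered}
\end{equation}
The coefficients in \eqref{eff} are the values at $\eta=\mu^{\rho,\theta}$. We shall see that \eqref{eff} is well posed while $\bar\rho_t\in\cU$, and that $\mathcal A_\rho=J\cdot\nabla+\Gamma:\nabla^2$ is an elliptic operator on $\Sigma$. Let $\varpi^\rho$ be its invariant probability measure, and consider also
\begin{equation}\label{eff0}
d\hat X_t=\hat v(\hat X_t,\hat\rho_t)\,dt+\sqrt{2\kappa}\,dB_t,\quad \hat\rho_t=\mathcal L(\hat X_t),\qquad \hat v(x,\rho)=\int_\Sigma\bar v(x,\rho,\theta)\,\varpi^\rho(d\theta).
\end{equation}
We write $\bar X^i$ and $\hat X^i$ for the solutions driven by $B^i$ and started at $X^i_0$.

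\begin{thm}[Main result]\label{main}
Let Assumption \ref{assu} hold, let $\cK\subset\cU$ be compact, and suppose that $S_t\ein\to\mu^{\rho_0,\theta_0}$ with $\rho_0\in\cK$. Fix $T,\lambda_0>0$ and put $\bar\theta_0=\theta_0$. Let $\bar\tau$ and $\hat\tau$ be the exit times of $\bar\rho$ and $\hat\rho$ from $\cK$, truncated at $T$. There are $C,c>0$, independent of $\eps\in(0,1]$ and $1\le N\le\infty$, such that the following hold.
\begin{enumerate}
\item[(i)] If $N\eps\ge\lambda_0$, then on an extension of the probability space there is a Brownian motion $\beta$, independent of all the $B^i$ and of the initial data, such that
\[
\E\sup_{t\le\bar\tau}|X^i_t-\bar X^i_t|^2+\E\int_0^{\bar\tau}\|\eta_t-\mu^{\bar\rho_t,\bar\theta_t}\|^2dt\le C\eps .
\]
\item[(ii)] If $N\eps\le\lambda_0$, then
\[
\E\sup_{t\le\hat\tau}|X^i_t-\hat X^i_t|^2\le C\big(N\eps+N^{-1}+\eps^{-1}e^{-cN}\big).
\]
\item[(iii)] Suppose that $\dim\Sigma\ge1$ and that, for $\lambda=\infty$, $\bar\rho$ stays in the interior of $\cK$ on $[0,T]$. Let $\eta^{N,\eps}$ and $\eta^{\infty,\eps}$ be the measures in \eqref{PS} and \eqref{MV}. Along any sequence $N\to\infty$, $\eps\to0$,
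\[
\E\int_0^T\|\eta_t^{N,\eps}-\eta_t^{\infty,\eps}\|^2dt\to0\qquad\text{if and only if}\qquad N\eps\to\infty .
\]
\end{enumerate}
\end{thm}

The order in (i) is optimal already for $b=0$ and $v=\cos y$, since $\int_0^t\cos Y_u\,du$ has variance of order $\eps$.

The next result verifies Assumption \ref{assu} for symmetric gradient interactions. Let $a>0$ and $K(z,z')=K(z',z)$ be smooth, write $K\eta=\int K(\cdot,z')\eta(dz')$, and take $b=-a(x)\nabla_yK\eta$. Suppose that $K$ is invariant under the simultaneous action on $y$ and $y'$ of a compact connected Lie group $G$ of isometries of $\M$. No symmetry is asked of $v$. At an equilibrium $\mu$, the Hessian of the free energy is
\[
\cH(f)=\int a^{-1}f^2\,d\mu+\int f\,K(f\mu)\,d\mu,
\]
defined for $f\in L^2(\mu)$ with zero conditional mean given $x$.

\begin{prop}[Broken symmetry]\label{grad}
Let $\mu_*\in\cP$ be an equilibrium at which $\cH\ge0$, and suppose that $\cH(f)=0$ only if $f\mu_*$ is tangent to the orbit $G\mu_*$. Then Assumption \ref{assu} holds with $\Sigma=G\mu_*$ and $\cU$ a neighbourhood of $p\mu_*$. If $a=1$, then $\Gamma(\mu_*)$ is the inverse of the metric induced on the orbit by the Wasserstein metric in the variable $y$.
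\end{prop}

Condition (3) fails at a critical point. We treat the passage through it for plane rotators whose coupling depends on the slow variable:
\begin{equation}\label{rotb}
\M=\T=\R/2\pi\mathbb Z,\qquad b(x,y,\eta)=a(x)\int\sin(y'-y)\,\eta(dz'),
\end{equation}
with arbitrary smooth $a>0$ and $v$. Put $m(\eta)=\la\eta,e^{iy}\ra$ and $\alpha(\rho)=\frac12\int a\,d\rho-1$. For $m\in\mathbb C$, let $\pi^x_m$ be the probability density proportional to $\exp(a(x)\operatorname{Re}(me^{-iy}))$. In terms of Bessel functions and the positive zeros $j_n$ of $J_0$, we have the classical expansion
\[
\ell(u^2):=\frac{I_1(u)}{uI_0(u)}=\sum_n\frac2{u^2+j_n^2},\qquad\text{so that}\quad \ell'<0,\quad \ell(0)=\tfrac12,\quad\ell'(0)=-\tfrac1{16}.
\]
The equilibria are the measures $\rho\pi_m$ with $m=m\int a\,\ell(a^2|m|^2)\,d\rho$. One of them is \emph{uniform}, $m=0$. If $\alpha(\rho)>0$ there is also a circle of \emph{ordered} ones, $|m|=\sr(\rho)\in(0,1)$. Set $\sr=0$ where $\alpha\le0$. Since $\ell'<0$,
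\begin{equation}\label{crit}
\sr^2\text{ is Lipschitz on }\cP(\T^d),\qquad \alpha=\frac{\sr^2}{16}\int a^3d\rho+O(\sr^4)\quad\text{where }\alpha\ge0 .
\end{equation}
For $r\ge0$ let $\cG_r=\partial_y^2-ar\sin y\,\partial_y$, and let $\varphi_r(x,y)$ be the solution of $\cG_r\varphi_r=\frac a2\sin2y$ which is odd in $y$. It is smooth in $(r,x,y)$. Writing $\la\cdot\ra$ for the average under $\rho\pi_r$, with $r\in\{0,\sr(\rho)\}$, define
\begin{equation}\label{rotcoef}
\mathsf c=1+\la\partial_y\varphi_r\ra,\qquad
V(\rho,r,\theta)=\frac{\la v(x,y+\theta)\cdot\nabla_x\varphi_r\ra}{\mathsf c},\qquad
\Gamma(\rho)=\frac{\la(\cos y+r\partial_y\varphi_r)^2\ra}{\mathsf c^2r^2}\bigg|_{r=\sr(\rho)} .
\end{equation}
We shall see that $\mathsf c>0$. Let $\bar v(x,m)=\int v\,\pi^x_m\,dy$. We call $\rho$ a \emph{tangency} if both $\alpha(\rho)$ and $\alpha'(\rho):=\frac12\int(\kappa\Delta a+\bar v(\cdot,0)\cdot\nabla a)\,d\rho$ vanish.

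\begin{thm}[Through the phase transition]\label{rot}
Assume \eqref{rotb} and $m(\ein)\ne0$. Then $\theta_0=\lim_{t\to\infty}\arg m(S_t\ein)$ exists. Let $\eps\to0$, with either $N=\infty$ or $N\eps\to\lambda\in(0,\infty)$. For every $T$, the pair $(p\eta,\eta)$ is relatively compact in law in $C([0,T];\cP(\T^d))\times L^2(0,T;H)$. Each limit is of the form $(\rho_t,\rho_t\pi_{m_t})$, where $m_t=r_te^{i\theta_t}$,
\begin{equation}\label{FP}
\partial_t\rho_t=\kappa\Delta\rho_t-\nabla\cdot(\bar v(\cdot,m_t)\rho_t),\qquad\rho_0=p\ein,
\end{equation}
and, with $\alpha_t=\alpha(\rho_t)$, the following hold.
\begin{enumerate}
\item[(a)] If $N=\infty$, then $\theta$ starts at $\theta_0$ and
\[
r_t=\sr(\rho_t)\mathbf 1_{\{\zeta_t=0\}},\qquad \zeta_t=\min_{u\le t}\int_u^t\alpha_{u'}\,du',\qquad\dot\theta_t=V(\rho_t,r_t,\theta_t).
\]
\item[(b)] If $N\eps\to\lambda$, then $r_t=\sr(\rho_t)$, and $\theta$ is continuous on $\{\alpha_t>0\}$ and starts at $\theta_0$ if $\alpha_0>0$. For every $f\in C_c^\infty((0,\infty)\times\T)$,
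\[
f(\alpha_t,\theta_t)-\int_0^t\big(\dot\alpha_u\partial_\alpha f+V(\rho_u,r_u,\theta_u)\partial_\theta f+\lambda^{-1}\Gamma(\rho_u)\partial_\theta^2f\big)\,du
\]
is a martingale. After each transversal upcrossing of $0$ by $\alpha$, the phase enters with the uniform law, independently of the past.
\item[(c)] Both limit problems have a unique solution in law up to the first tangency. In particular, the whole family converges if almost surely no tangency occurs in $[0,T]$.
\end{enumerate}
\end{thm}

\begin{rem}
In (a) the fast law stays at the \emph{unstable} uniform equilibrium while $\alpha_t>0>\zeta_t$, and the phase keeps evolving while $r_t=0$. The drift $V$ is not trivial: for $v=\nabla a(x)\sin2y$ one finds $V(\rho,0,\theta)=-\frac1{16}\cos2\theta\int|\nabla a|^2d\rho$. We do not treat the passage through the critical point for other relations between $N$ and $\eps$.
\end{rem}

\section{Proof of Proposition \ref{phase} and of Proposition \ref{grad}}\label{s:aux}
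Let $H^-=(1-\Delta_y)^{1/2}H$. Then $Q=\Delta_y+\mathcal N$, where $\mathcal N(\eta)=-\nabla_y\cdot(b(\cdot,\eta)\eta)$ is smooth from $H$ to $H^-$ and $\Delta_y$ is self-adjoint. Thus $\partial_t\eta=Q(\eta)$ is a semilinear parabolic equation in the sense of \cite{He}: it has unique local mild solutions, and its linearisations generate analytic semigroups. For $\eta,\eta'\in\cP$, absorbing $\mathcal N(\eta)-\mathcal N(\eta')$ by Young's inequality gives
\begin{equation}\label{onesided}
\big(\eta-\eta',\,Q(\eta)-Q(\eta')\big)_H\le C\|\eta-\eta'\|^2 .
\end{equation}
On $\cP$ the flow is the law of a McKean--Vlasov process, so it is global, and it is $C^1$ in $t\ge0$ with values in $H$.

\subsection{Proof of Proposition \ref{phase}}
We first split the linearised flow and then construct the stable fibres.

\textbf{Step 1.} Fix $\mu_*=\mu^{\rho_*,\theta_*}$ with $\rho_*\in\cU$. Write $L=L_0+L_1$, where $L_0=\cG^*_{\mu_*}$ and $L_1h=-\nabla_y\cdot(\mu_*\,Db(\mu_*)h)$. Since $L_1h$ is $\rho_*$ times a function bounded in every $C^j$ by $C_j\|h\|$, the operator $L_1$ is compact.

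For each $x$, $L_0$ is the Fokker--Planck operator of a nondegenerate diffusion on $\M$. Hence $\omega-L_0$ is invertible on distributions of mean zero for $\operatorname{Re}\omega>-c$, with $c>0$ independent of $x$. The inverse depends smoothly on $x$, so it acts boundedly on $\ker p$. By the analytic Fredholm theorem, the spectrum of $L|_{\ker p}$ in this half-plane consists of isolated eigenvalues of finite multiplicity.

If $(\omega-L)h=h'$, then $h=(\omega-L_0)^{-1}(L_1h+h')$. By induction, every generalised eigenvector is $\rho_*$ times a smooth function. Condition (3) therefore gives $\ker p=\operatorname{Ran}\partial_\theta\mu\oplus H_{\rm st}$, where $H_{\rm st}$ is invariant and $e^{tL}$ decays exponentially on it. Since $p\,\partial_\rho\mu=\mathrm{Id}$,
\[
H=\operatorname{Ran}\partial_\rho\mu\oplus\operatorname{Ran}\partial_\theta\mu\oplus H_{\rm st}.
\]
Differentiating $Q(\mu^{\rho,\theta})=0$ shows that $L$ vanishes on the first two summands. The projection $P=Pe^L$ onto their sum extends to $H^-$, and for some $\gamma>0$
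\[
\|e^{tL}(1-P)\|_{H^-\to H}\le Ct^{-1/2}e^{-2\gamma t}.
\]

\textbf{Step 2.} Let $C_\gamma$ be the space of continuous $u:[0,\infty)\to H$ with $\sup_te^{\gamma t}\|u_t\|<\infty$. Put
\[
F_t=\mathcal N(\mu^{\rho,\theta}+u_t)-\mathcal N(\mu^{\rho,\theta})-D\mathcal N(\mu_*)u_t,
\]
and for $h\in H_{\rm st}$ consider the Lyapunov--Perron equation
\[
u_t=e^{tL}h+\int_0^te^{(t-t')L}(1-P)F_{t'}\,dt'-\int_t^\infty PF_{t'}\,dt' .
\]
Its right-hand side is a smooth map of $(\rho,\theta,h,u)$ into $C_\gamma$, because $F$ vanishes at $u=0$ and elements of $C_\gamma$ have relatively compact range. Its derivative in $u$ vanishes at $(\rho_*,\theta_*,0,0)$. The implicit function theorem gives a smooth solution $u(\rho,\theta,h)$ with $u(\rho,\theta,0)=0$, and $\mu^{\rho,\theta}+u_t$ is a trajectory of $S$.

At the base point, the map $(\rho,\theta,h)\mapsto\mu^{\rho,\theta}+u_0$ has the invertible derivative $(\partial_\rho\mu,\partial_\theta\mu,\mathrm{Id})$. Its local inverse assigns to each $\eta$ near $\mu_*$ a triple with $S_t\eta\to\mu^{\rho,\theta}$, and $\rho=p\eta$ since $S$ preserves $p$. Set $\Theta(\eta)=\theta$. These local definitions agree, because the limit determines $\theta$. The same argument in $\hat H$ gives smoothness for that norm, after shrinking $\cO$. Finally, $D\Theta(\mu_*)$ vanishes on $H_{\rm st}$, which is the range of $L$. This gives \eqref{adj} and the uniqueness of its solution. \qed

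\subsection{Proof of Proposition \ref{grad}}
Replacing $\eta$ by $\eta/a$ and $K$ by $a(x)K(z,z')a(x')$ reduces to $a=1$; the total mass plays no role below. The equilibria are the measures $\rho\pi_U$ with $\pi_U\propto e^{-U(x,\cdot)}$ and $U=K(\rho\pi_U)$. Let $U_*=K\mu_*$ and $\cG=\cG_{\mu_*}$.

\textbf{Step 1: the spectrum.} Put $g_f=f+K(f\mu_*)$. Then $L(f\mu_*)=(\cG g_f)\mu_*$ and $\cH(f,f')=\int g_f\bar f'\,d\mu_*$. If $L(f\mu_*)=\omega f\mu_*$, then
\[
\omega\,\cH(f)=-\int|\nabla_yg_f|^2d\mu_* .
\]
For $\operatorname{Re}\omega\ge0$ this forces $\nabla_yg_f=0$ $\mu_*$-a.e. Hence $L(f\mu_*)=0$ and $\cH(f,\cdot)=0$, so $f\mu_*$ is tangent to the orbit. Conversely, tangent vectors lie in $\ker L$. If $L(f'\mu_*)=f\mu_*\in\ker L$, then $-\int|\nabla_yg_{f'}|^2d\mu_*=\cH(f',f)=0$, so $f\mu_*=0$. Thus (3) holds at $\mu_*$.

\textbf{Step 2: continuation in $\rho$.} Let $G_*$ be the stabiliser of $\mu_*$, and let $\mathfrak n$ be a $G_*$-invariant complement of its Lie algebra. Each $\xi\in\mathfrak n$ acts as a divergence-free vector field in $y$. The tangent vectors to the orbit are the measures $(\xi U_*)\mu_*$, so $\int(\xi U_*)^2d\mu_*>0$ for $\xi\ne0$. We solve, for $(U,\xi)\in C^{6s}\times\mathfrak n$,
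\[
U-K(\rho\pi_U)=\xi U_*,\qquad\int(U-U_*)\,\xi'U_*\,d\mu_*=0\quad\text{for all }\xi'\in\mathfrak n .
\]
The linearisation at $(U_*,0)$ is a compact perturbation of the identity. An element of its kernel satisfies $\dot U+K(f\mu_*)=\dot\xi U_*$, where $f$ is $\dot U$ minus its conditional mean. Testing against $(\dot\xi U_*)\mu_*$ gives $\dot\xi=0$. Testing against $f\mu_*$ then gives $\cH(f)=0$, so $f\mu_*$ is tangent, and it vanishes by the second equation. Hence $\dot U=0$. The implicit function theorem now yields a locally unique solution, smooth in $\rho\in H^{-3s}$.

Let $\mu=\rho\pi_U$. For $\xi'\in\mathfrak n$ we have $\la\mu,\xi'U\ra=0$, and also $\la\mu,\xi'K\mu\ra=0$ because $K$ is symmetric and invariant. Hence $\la\mu,\xi'\xi U_*\ra=0$. This bilinear form is close to the nondegenerate form $\int\xi'U_*\,\xi U_*\,d\mu_*$, so $\xi=0$. Thus $\mu$ is an equilibrium, and $U=K\mu$ is smooth in $\rho$ with values in every $C^j$.

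By uniqueness $U$ is $G_*$-invariant, so $\mu^{\rho,gG_*}=g\mu$ satisfies (2) for $\rho$ near $p\mu_*$. Condition (3) persists. Indeed, for small $\gamma>0$ the spectral subspace of $L|_{\ker p}$ for $\{\operatorname{Re}\omega>-\gamma\}$ has locally constant dimension $\dim\Sigma$, and it contains the tangent space.

\textbf{Step 3: the covariance.} In coordinates on $\Sigma$ write $\partial_{\theta^i}\mu=f_i\mu_*$ and solve $\cG\psi_i=-f_i$. The Wasserstein metric is $\mathfrak g_{ij}=\int\nabla_y\psi_i\cdot\nabla_y\psi_j\,d\mu_*$. By \eqref{adj}, the components of $\phi=\phi_{\mu_*}$ satisfy $0=\int\phi^i\,\cG g_f\,d\mu_*=\cH(f,\cG\phi^i)$ for all $f$. So $\cG\phi^i$ is a combination of the $f_j$, and $\nabla_y\phi^i=\sum_jA_{ij}\nabla_y\psi_j$ for some matrix $A$. The normalisation in \eqref{adj} reads $A\mathfrak g=\mathrm{Id}$. Hence $\Gamma=A\mathfrak gA^{T}=\mathfrak g^{-1}$. \qed

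\section{Proof of the Main Result}\label{s:proof}
We use the convention $1/N=0$ for $N=\infty$, and write $\rho_t=p\eta_t$ and $\theta_t=\Theta(\eta_t)$. The left-hand sides in (i) and (ii) are bounded, so we may assume that $\eps$ and $1/N$ are small.

Let $F$ be $C^2$ on an open subset of $H$. Then $F(\eta_t)$ is a $C^2$ function of the particles, and by It\^o's formula its drift is
\begin{equation}\label{ito}
\mathfrak LF=\frac1\eps DF[Q(\eta)]+DF[R(\eta)]+\frac1{N\eps}\mathcal D_yF+\frac\kappa N\mathcal D_xF .
\end{equation}
Here $\mathcal D_yF=\la\eta,\sum_lD^2F[\partial_l\delta_z,\partial_l\delta_z]\ra$, and $\mathcal D_x$ is defined likewise. Its bracket has rate
\begin{equation}\label{bracket}
\frac2{N\eps}\big\la\eta,|\nabla_yDF[\delta_z]|^2\big\ra+\frac{2\kappa}N\big\la\eta,|\nabla_xDF[\delta_z]|^2\big\ra\le\frac{C\|DF\|^2}{N\eps}.
\end{equation}

\subsection{The effective equation}
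Let $\cK'\subset\cU$ be a compact neighbourhood of $\cK$ in $\cP(\T^d)$. Let $\cT$ be the set of $\eta\in\cP$ with $p\eta\in\cK'$ which lie within distance $\delta_0$ of $\{\mu^{\rho,\theta}:\rho\in\cK',\theta\in\Sigma\}$. For small $\delta_0$ it is a compact subset of $\cO$.

Each coefficient in \eqref{coef} has the form $\la\eta,g(\eta,\cdot)\ra$. Since $\Theta$ is smooth for the norm of $\hat H$, the map $g:\cO\to C^{2s}\subset H^*$ is smooth. So $V,J,\Gamma$ are smooth on $\cO$ and Lipschitz on $\cT$. This is the reason for using two spaces.

The range of $\Gamma(\eta)$ lies in $T_{\Theta(\eta)}\Sigma$. Suppose that $e\cdot\Gamma(\mu^{\rho,\theta})e=0$ for some $e\in T_\theta\Sigma$. Then $e\cdot\phi$ is constant in $y$ for $\rho$-a.e.\ $x$, and \eqref{adj} gives $|e|^2=\la\partial_\theta\mu\,e,\,e\cdot\phi\ra=0$. So for small $\delta_0$ the rank of $\Gamma$ on $\cT$ is $\dim\Sigma$, and $\Gamma^{1/2}$ is Lipschitz there. Moreover $\mathcal A_\rho f(\theta)=\mathcal D_y(f\circ\Theta)(\mu^{\rho,\theta})$ depends only on $f|_\Sigma$. Hence $\mathcal A_\rho$ is an elliptic operator on $\Sigma$ which depends smoothly on $\rho$.

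Multiply $\bar v,\hat v,V,J,\Gamma$ by the square of a Lipschitz cutoff in $\rho$, equal to $1$ on $\cK'$ and compactly supported in $\cU$. Extend the coefficients of \eqref{eff} to bounded Lipschitz functions of $\theta\in\R^k$. Since $\|\rho-\rho'\|\le C\,\mathbb W_1(\rho,\rho')$, Picard iteration gives unique global solutions of \eqref{eff} and \eqref{eff0}, with $(\bar\rho,\bar\theta)$ adapted to $\beta$. The process $\bar\theta$ stays on $\Sigma$, because on $\Sigma$ its generator annihilates every function which vanishes there. The cutoff has no effect before $\bar\tau$ and $\hat\tau$.

\subsection{A priori estimates}
\begin{lemma}\label{short}
For all $t\ge0$ and $0\le u\le n$, we have $\E\|\eta_{t+\eps u}-S_u\eta_t\|^2\le C_n(\eps^2+1/N)$.
\end{lemma}
\begin{proof}
Let $h_u$ be the difference. By \eqref{ito} and \eqref{onesided}, the drift of $\|h_u\|^2$ in the time $u$ is at most $C\|h_u\|^2+C\eps\|h_u\|+C/N$. Apply Gr\"onwall's lemma.
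\end{proof}

Put $w=\eta-\Phi(\eta)$ and
\[
\cV(\eta)=\int_0^\infty\|S_t\eta-\Phi(\eta)\|^2dt+c_0\|w\|^2 .
\]
Since $p$ and $\Theta$ are constant along $S$, on $\cT$ we have
\begin{equation}\label{first}
pQ=0,\qquad D\Theta[Q]=0,\qquad D\cV[Q]=-\|w\|^2+2c_0\big(w,Q(\eta)-Q(\Phi(\eta))\big)_H\le-\tfrac12\|w\|^2,
\end{equation}
where we used \eqref{onesided} and took $c_0$ small. By Proposition \ref{phase}, $c_0\|w\|^2\le\cV\le C\|w\|^2$ and $\|D\cV\|\le C\|w\|$ on $\cT$.

Let $\cT_\delta=\{\eta\in\cT:\cV\le\delta\}$, where $0<2\delta<c_0\delta_0^2$. Given a stopping time $\sigma$, let $A=\{\eta_\sigma\in\cT_\delta\}$. On $A$, let $\tau$ be the first time after $\sigma$ at which $\cV=2\delta$ or $\rho_t$ leaves $\cK'$. By the choice of $\delta$, we have $\eta_t\in\cT$ on $[\sigma,\tau]$.

\begin{lemma}\label{tube}
For $\eps$ and $1/N$ small, depending on $\delta$, and for $0<h\le T$,
\begin{gather*}
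\E\,\mathbf 1_A\int_\sigma^{\tau\wedge(\sigma+h)}\|w_t\|^2dt\le C(\eps+1/N),\\
\Prob\big(A,\ \tau\le\sigma+h,\ \cV(\eta_\tau)=2\delta\big)\le(1+CNh/\eps)\,e^{-c\delta N}.
\end{gather*}
For $N=\infty$ the last event does not occur.
\end{lemma}
\begin{proof}
By \eqref{ito} and \eqref{first},
\[
\mathfrak L\cV\le-\frac{\|w\|^2}{2\eps}+C\|w\|+\frac C{N\eps}\le\frac1\eps\Big(-\frac{\|w\|^2}4+C\big(\eps^2+N^{-1}\big)\Big).
\]
Integration gives the first bound. The right-hand side is negative where $\cV\ge\delta$, which settles $N=\infty$. For finite $N$ and small $c>0$, \eqref{bracket} gives
\[
\mathfrak Le^{cN\cV}\le\frac{cN}\eps\,e^{cN\cV}\Big(-\frac{\|w\|^2}8+C\big(\eps^2+N^{-1}\big)\Big)\le\frac{CN}\eps\,e^{cN\delta}.
\]
The second bound follows from optional stopping and Markov's inequality.
\end{proof}

For the proofs of (i) and (ii), fix $\delta$ and choose $u_0$ such that $S_{u_0}\ein$ is interior to $\cT_\delta$ in $\cP$. Take $\sigma=\eps u_0$. We have $\E\|\eta_0-\ein\|^2\le C/N$ and $\Theta(S_{u_0}\ein)=\theta_0$, so Lemma \ref{short} and \eqref{onesided} give
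\begin{equation}\label{layer}
\Prob(A^c)+\E\,\mathbf 1_A|\theta_\sigma-\theta_0|^2\le C(\eps^2+1/N).
\end{equation}

\begin{lemma}\label{poisson}
We have
\[
\E\,\mathbf 1_A\sup_{\sigma\le t\le\tau\wedge T}\Big|\int_\sigma^t\big(v(X^i_u,Y^i_u)-\bar v(X^i_u,\rho_u,\theta_u)\big)du\Big|^2\le C(\eps+1/N).
\]
\end{lemma}
\begin{proof}
For $\rho\in\cU$, $\Pi^{x,\rho,\theta}$ is the invariant density of $\cG_{\mu^{\rho,\theta}}$ for \emph{every} $x$. This follows from $Q(\mu^{\rho,\theta})=0$ when $\rho$ has full support, and by density in general. Let $\chi(z,\rho,\theta)$ be the centred solution of the Poisson equation
\[
\cG_{\mu^{\rho,\theta}}\chi=\bar v-v .
\]
It extends smoothly to all $\rho$ near $\cK'$, with $\bar v$ read as the mean of $v$ for the invariant density. Apply It\^o's formula to $\eps\chi(X^i_t,Y^i_t,\rho_t,\theta_t)$. By \eqref{first}, the last two arguments produce no term involving $Q$. The drift is therefore
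\[
\cG_{\eta_t}\chi+O(\eps+1/N)=\bar v-v+O(\|w_t\|+\eps+1/N),
\]
and the bracket has rate $O(\eps)$. Conclude by Doob's inequality and Lemma \ref{tube}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\textbf{Proof of (i).} By \eqref{ito} and \eqref{first}, on $A$ and for $t\in[\sigma,\tau]$,
\begin{equation}\label{theta}
d\theta_t=\big(V(\eta_t)+\lambda^{-1}J(\eta_t)+O(1/N)\big)dt+dM^y_t+dM^x_t .
\end{equation}
The martingale $M^y$ is driven by the $W^j$ and has bracket $2\lambda^{-1}\Gamma(\eta_t)dt$. The martingale $M^x$ has bracket $O(1/N)dt$. Let $P_t$ be the orthogonal projection onto $T_{\theta_t}\Sigma$, and let $\beta'$ be an independent Brownian motion in $\R^k$. On this stochastic interval set
\[
d\beta_t=\sqrt{\lambda/2}\;\Gamma(\eta_t)^{-1/2}dM^y_t+(1-P_t)\,d\beta'_t,
\]
with the inverse taken on $T_{\theta_t}\Sigma$. Elsewhere, or if $N=\infty$, set $d\beta=d\beta'$. By L\'evy's theorem, $(\beta,B^1,\dots,B^N)$ is a Brownian motion independent of the initial data, and $dM^y=\sqrt{2/\lambda}\,\Gamma(\eta_t)^{1/2}d\beta$.

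Given $\beta$, the $\bar X^j$ are independent with law $\bar\rho$. Apply It\^o's formula to $\delta_{\bar X^j_t}$, subtract the conditional mean, and average over $j$. The initial term, the drift and the martingale are then averages of conditionally independent centred terms with bounded second moments. By Doob's inequality,
\begin{equation}\label{lln}
\|\rho_t-\bar\rho_t\|\le\frac CN\sum_j|X^j_t-\bar X^j_t|+\mathcal E\quad(t\le T),\qquad\E\,\mathcal E^2\le\frac CN .
\end{equation}
For $N=\infty$ the average is an expectation. Define
\[
\Delta(t)=\max_i\E\,\mathbf 1_A\sup_{\sigma\le u\le t\wedge\tau}\big(|X^i_u-\bar X^i_u|^2+|\theta_u-\bar\theta_u|^2\big).
\]
Recall that $1/N\le\eps/\lambda_0$. By \eqref{layer} and the boundedness of the coefficients, $\Delta(\sigma)\le C\eps$. Replacing $\eta_t$ by $\mu^{\rho_t,\theta_t}$ in $V,J,\Gamma^{1/2}$ costs $O(\|w_t\|)$. Subtract \eqref{eff} from \eqref{PS} and \eqref{theta}. Lemmas \ref{tube} and \ref{poisson}, \eqref{lln} and Doob's inequality give
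\[
\Delta(t)\le C\eps+C\int_\sigma^t\Delta(u)\,du,\qquad\text{so that}\quad\Delta(T)\le C\eps .
\]
On $A\cap\{\tau<\bar\tau\}$, either $\cV(\eta_\tau)=2\delta$, or $\|\rho_\tau-\bar\rho_\tau\|$ is at least the distance from $\cK$ to $\cP(\T^d)\setminus\cK'$. The first event has probability at most $(1+CN^2)e^{-c\delta N}\le C\eps$. The second has probability at most $C\eps$ by \eqref{lln}. These events, the event $A^c$ and the interval $[0,\sigma]$ each contribute $O(\eps)$. Finally, on $[\sigma,\tau\wedge\bar\tau]$,
\[
\|\eta_t-\mu^{\bar\rho_t,\bar\theta_t}\|\le\|w_t\|+C\|\rho_t-\bar\rho_t\|+C|\theta_t-\bar\theta_t|,
\]
and (i) follows.

\textbf{Proof of (ii).} Let $\psi(x,\rho,\theta)$ be the smooth centred solution of $\mathcal A_\rho\psi=\hat v-\bar v$. Note that $p\,\partial_l\delta_z=0$, so $\mathcal D_y$ does not act on the argument $\rho$. By \eqref{ito} and \eqref{first}, the process $N\eps\,\psi(X^i_t,\rho_t,\theta_t)$ has drift
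\[
J(\eta_t)\cdot\nabla_\theta\psi+\Gamma(\eta_t):\nabla^2_\theta\psi+O(N\eps)=\hat v-\bar v+O(\|w_t\|+N\eps),
\]
and its bracket has rate $O(N\eps)$. So Lemma \ref{poisson} holds with $\hat v$ in place of $\bar v$ and with the bound $C(N\eps+1/N)$. Now repeat the proof of (i) without the variable $\theta$. By Lemma \ref{tube}, the event $\cV(\eta_\tau)=2\delta$ contributes at most $C\eps^{-1}e^{-cN}$.

\textbf{Proof of (iii).} Let $(\rho^\infty,\theta^\infty)$ solve \eqref{eff} with $\lambda=\infty$, and let $\mu_t=\mu^{\rho_t^\infty,\theta_t^\infty}$. By (i), $\eta^{\infty,\eps}\to\mu$ in $L^2(0,T;H)$. By Gr\"onwall's lemma, the solution with parameter $\lambda\ge1$ is within mean square distance $C/\lambda$ of $(\rho^\infty,\theta^\infty)$, uniformly on $[0,T]$. Together with (i), this proves sufficiency.

Conversely, suppose that $\eta^{N,\eps}\to\mu$ in $L^2(dt\otimes\Prob)$ along a sequence with $\lambda=N\eps$ bounded. Fix a small $u>0$. We can choose deterministic times $\sigma\in[0,T/2]$ such that $\E\|\eta_t-\mu_t\|^2\to0$ for both $t=\sigma$ and $t=\sigma+u\lambda$.

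Apply Lemma \ref{tube} with $h=u\lambda$, for which $Nh/\eps=uN^2$. On this interval $\rho_t$ moves by at most $Cu$ plus a martingale which tends to zero. Hence $\Prob(A,\tau>\sigma+h)\to1$. In \eqref{theta} the drift contributes $O(u)$, while the trace of the bracket of $M^y$ grows at rate at least $c/\lambda$. Therefore
\[
\liminf\E\,\mathbf 1_A|\theta_{\tau\wedge(\sigma+h)}-\theta_\sigma|^2\ge cu-Cu^2 .
\]
On the other hand $\theta^\infty$ is Lipschitz, so by the choice of $\sigma$ the left-hand side is at most $Cu^2$. For small $u$ this is a contradiction. \qed

\section{Proof of Theorem \ref{rot}}\label{s:rot}
Put $q(\eta)=\la\eta,ae^{2iy}\ra$. By It\^o's formula, $m=m(\eta_t)$ satisfies
\begin{equation}\label{meq}
dm=\eps^{-1}\big(\alpha m-\tfrac12q\bar m\big)dt+dM,\qquad d\la M,\bar M\ra=\frac2{N\eps}\,dt .
\end{equation}
The same equation, with $\eps=1$ and $M=0$, holds along $S$.

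\subsection{The frozen dynamics}
\begin{lemma}\label{rotassu}
Assumption \ref{assu} holds with $\cU=\{\alpha>0\}$, $\Sigma=\T$ and $\mu^{\rho,\theta}=\rho\pi_{\sr(\rho)e^{i\theta}}$. We have $\mathsf c>0$. In the angle coordinate, $J=0$, and $V,\Gamma$ are given by \eqref{rotcoef} with $r=\sr(\rho)$.
\end{lemma}
\begin{proof}
Consider the distributions $\rho$ for which $u\mapsto\la\rho,a\ell(a^2u)\ra$ has negative derivative on $[0,1]$ and takes the value $1$ in $(0,1)$. They form an open set containing $\cU$ on which $\sr$ is smooth. This gives (2).

Let $\theta=0$, $r=\sr(\rho)$ and $K=-\cos(y-y')$. Then $\cH(f)=\la f^2/a\ra-\la f\cos y\ra^2-\la f\sin y\ra^2$. Under $\pi^x_r$, with $u=ar$, the variance of $\sin y$ is $\ell(u^2)$, and that of $\cos y$ is $(u\ell(u^2))'<\ell(u^2)$. In particular $\la a\sin^2y\ra=1$. Apply the Cauchy--Schwarz inequality to the even and odd parts of $f$. It shows that $\cH\ge0$, with kernel spanned by $a\sin y$, which is the tangent direction. Step 1 of the proof of Proposition \ref{grad} gives (3).

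The odd function $\phi=\sin y+r\varphi_r$ satisfies $\cG_r\phi=-\sin y$. Integrating by parts,
\[
L^*\phi=-\sin y+\la a\cos y\,\partial_y\phi\ra\sin y=-\sin y+\la a\sin^2y\ra\sin y=0,
\]
and
\[
\la\partial_\theta\mu,\phi\ra=\la\partial_y\phi\ra=r\mathsf c,\qquad\la\partial_y\phi\ra=r\la a\phi\sin y\ra=r\la a(\partial_y\phi)^2\ra>0 .
\]
So $\mathsf c>0$; for $r=0$ we have $\mathsf c=1$. Since $\partial_\rho\mu$ is even, \eqref{adj} gives $D\Theta[\delta_z]=\phi/(r\mathsf c)$. This yields $V$ and $\Gamma$, the term in $\kappa$ vanishing by parity. The symmetry $y\mapsto-y$ gives $J=0$.
\end{proof}

Let $\mathfrak d(\eta)=\|\eta-(p\eta)\pi_{m(\eta)}\|^2$. This function is Lipschitz on $\cP$ and vanishes exactly at the equilibria.

\begin{lemma}\label{global}
For $\eta\in\cP$, $S_t\eta$ converges to an equilibrium, which is ordered if $\alpha(p\eta)>0$ and $m(\eta)\ne0$. Moreover $\E\int_0^T\mathfrak d(\eta_t)\,dt\to0$ as $\eps\to0$ and $1/N\to0$.
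\end{lemma}
\begin{proof}
Write $S_t\eta=\rho(dx)f^x_t(y)dy$. Each $f^x$ solves a Fokker--Planck equation with bounded drift, so $f_t^x\le C$ for $t\ge1$. The free energy $\iint a^{-1}f\log f\,dy\,d\rho-\frac12|m|^2$ is thus bounded for $t\ge1$. Its derivative is
\[
-\iint a^{-1}\big|\partial_y\log(f^x/\pi^x_m)\big|^2f^x\,dy\,d\rho .
\]
The densities $\pi^x_m$ are bounded above and below, so they satisfy a uniform logarithmic Sobolev inequality. With Pinsker's inequality this gives
\begin{equation}\label{diss}
\sup_{\eta\in\cP}\int_0^\infty\mathfrak d(S_t\eta)\,dt<\infty .
\end{equation}
The integrand is Lipschitz in $t$, so it tends to zero. The limit set is connected, so it is either the uniform equilibrium or part of the ordered circle. In the second case Proposition \ref{phase} gives convergence. In the first case $q\to0$; if $\alpha>0$ and $m(\eta)\neq0$, then \eqref{meq} makes $|m|$ grow exponentially, which is impossible.

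Finally, cut $[0,T]$ into intervals of length $n\eps$. By Lemma \ref{short} and \eqref{diss}, $\limsup\E\int_0^T\mathfrak d(\eta_t)dt\le CT/n$ for every $n$.
\end{proof}

In both regimes, $p\eta_t$ is a uniformly Lipschitz process plus a martingale with bracket $O(1/N)$, so it is tight. Its drift $pR(\eta_t)$ is continuous in $\eta_t$. Hence \eqref{FP} follows once we know that $\eta_t\to\rho_t\pi_{m_t}$ in measure. Below we pass to subsequences freely, and $\rho_t$ denotes the limit.

\subsection{Proof of (a)}
By \eqref{meq}, $m(\eta_t)=r^\eps_te^{i\theta^\eps_t}$ never vanishes. Let $\tilde\eta_t$ be the image of $\eta_t$ under $y\mapsto y-\theta^\eps_t$, and let $\zeta^\eps=\eps\log r^\eps\le0$. Then
\begin{equation}\label{polar}
\dot\zeta^\eps=\alpha-\tfrac12\la\tilde\eta,a\cos2y\ra,\qquad
\eps\dot\theta^\eps=-\tfrac12\la\tilde\eta,a\sin2y\ra,\qquad
\partial_t\tilde\eta=\eps^{-1}\cG^*_{r^\eps}\tilde\eta+\dot\theta^\eps\partial_y\tilde\eta+\tilde R,
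\end{equation}
where $\tilde R$ is the rotated $R(\eta_t)$.

\textbf{Step 1: the amplitude.} The functions $\zeta^\eps$ are uniformly Lipschitz, so $\zeta^\eps\to\zeta\le0$ with $\zeta_0=0$. By Lemma \ref{global}, $\tilde\eta_t$ approaches the set $\{\rho_t\pi_0,\rho_t\pi_{\sr(\rho_t)}\}$ in measure. At the uniform state $\dot\zeta^\eps=\alpha$, and at an ordered one $\dot\zeta^\eps=0$.

Let $\mathfrak p_t$ be the weak limit of the indicator of $\{\alpha_t>0,\ r^\eps_t>\sr(\rho_t)/2\}$. Then $\dot\zeta=\alpha-\mathfrak p\alpha$. Here $\mathfrak p\alpha\ge0$, and $\mathfrak p=0$ where $\zeta<0$. Skorokhod's reflection lemma gives the stated formula for $\zeta$. Since $\dot\zeta=0$ a.e.\ on $\{\zeta=0\}$, $\mathfrak p$ is the indicator of $\{\zeta=0,\alpha>0\}$. Thus $r^\eps\to r$ and $\tilde\eta\to\rho\pi_r$ in measure, and also $\eps\dot r^\eps=r^\eps\dot\zeta^\eps\to0$ in $L^1$.

\textbf{Step 2: the phase does not jump.} Let $o_t$ be the part of $\tilde\eta_t$ which is odd in $y$. It lies in $H^o=\{o\in H\text{ odd}:\la o,\sin y\ra=0\}$, and by \eqref{polar}
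\[
\eps\dot o=\Lambda(\tilde\eta)o+\eps\tilde R^{\rm odd},\qquad
\Lambda(\eta)o=\cG^*_{m(\eta)}o-\tfrac12\la o,a\sin2y\ra\,\partial_y\eta^{\rm even}.
\]
Here $\eta$ ranges over the compact set $\mathcal B=\{\eta\in\cP:m(\eta)\in[0,1]\}$. We have $\la\Lambda o,\sin y\ra=-\la o,\sin y\ra$, so $H^o$ is invariant. Also $\Lambda(\eta)-\partial_y^2:H\to H^-$ depends continuously on $\eta$.

At every equilibrium in $\mathcal B$, $\Lambda$ is exponentially stable on $H^o$. At a uniform one, $\Lambda=\partial_y^2$. At an ordered one $\mu$, the space $H^o$ is a complement of $\partial_y\mu$ among odd distributions, and $\Lambda o=Lo$ modulo $\partial_y\mu$. So stability follows from Step 1 of the proof of Proposition \ref{phase}.

Let $\tilde S$ be the frozen flow in the rotating frame, that is, the flow for the smooth drift $-a\la\eta,\cos y\ra\sin y+\frac12\la\eta,a\sin2y\ra$. By Lemma \ref{global}, each of its trajectories in $\mathcal B$ converges to an equilibrium. So for each $\eta\in\mathcal B$, the propagator of $\Lambda(\tilde S_t\eta)$ has norm less than $1/4$ at some time $t_\eta$. The norm is less than $1/2$ along every path in $\mathcal B$ which is uniformly close to this trajectory on $[0,t_\eta]$.

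As in Fenichel's uniformity lemma \cite{Fe}, cover $\mathcal B$ by finitely many neighbourhoods of such initial points. Lemma \ref{short} applies to $\tilde S$, since its proof uses only the smoothness of the drift and a bound on $R$. For small $\eps$, the propagator along $\tilde\eta$, started at any time, therefore has norm at most $1/2$ after a time $O(\eps)$. Duhamel's formula gives
\[
\|o_t\|\le C(e^{-ct/\eps}+\eps),\qquad|\dot\theta^\eps_t|\le C(\eps^{-1}e^{-ct/\eps}+1).
\]
The same argument along $S$ shows that $\theta_0$ exists. Since $\theta^\eps_{\eps u}\to\arg m(S_u\ein)$ for each $u$, the functions $\theta^\eps$ converge locally uniformly on $(0,T]$ to a Lipschitz function $\theta$ starting at $\theta_0$.

\textbf{Step 3: the equation for the phase.} Test \eqref{polar} against $\varphi=\varphi_{r^\eps}$ and use $\cG_{r^\eps}\varphi=\frac a2\sin2y$. This gives the exact identity
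\[
\dot\theta^\eps\big(1+\la\tilde\eta,\partial_y\varphi\ra\big)=\la\tilde R,\varphi\ra-\frac d{dt}\la o,\varphi\ra+\dot r^\eps\la o,\partial_r\varphi\ra .
\]
On compact subsets of $(0,T]$ we have $o=O(\eps)$, so the last two terms tend to zero as distributions. There $\dot\theta^\eps$ converges weakly-$*$, and the other factors converge boundedly in measure. In the limit $\mathsf c\,\dot\theta=\la v(x,y+\theta)\cdot\nabla_x\varphi_r\ra$, which proves (a). \qed

\subsection{Proof of (b)}
In Steps 1 and 2, $\alpha_t$ stands for $\alpha(p\eta_t)$. Fix $\gamma>0$.

\textbf{Step 1: no time is spent at the unstable state.} Let $u=|m|^2$, $A=8/\gamma$ and $g=\log(u+A/N)$. By \eqref{meq},
\[
\eps\mathfrak Lg=\frac{2\alpha u-\operatorname{Re}(q\bar m^2)+2/N}{u+A/N}-\vartheta\,\frac{4u/N}{(u+A/N)^2}\qquad\text{for some }\vartheta\in[0,1].
\]
This expression is bounded. Suppose that $\alpha\ge\gamma$. It is then small near the ordered equilibria, when $N$ is large. Near the uniform equilibria, where $|q|\le\gamma/2$,
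\[
\eps\mathfrak Lg\ge\frac{\gamma u+2/N}{u+A/N}\ge\frac\gamma4 .
\]
Let $\chi\ge0$ be smooth, equal to $0$ below $\gamma$ and to $1$ above $2\gamma$. The process $\chi(\alpha_t)$ has bounded drift and no covariation with $g$. It\^o's formula for $\eps\chi(\alpha_t)g$ gives
\[
\E\int_0^T\chi(\alpha_t)\,\eps\mathfrak Lg\,dt=O(\eps\log N)\to0 .
\]
Define $\cT_\delta$ using $\cK'=\{\alpha\ge\gamma\}$. With Lemma \ref{global}, it follows that for every small $\delta$ the expected time spent in $\{\alpha\ge2\gamma\}\setminus\cT_\delta$ tends to zero.

\textbf{Step 2: confinement.} We claim that for some $u_0$, with probability tending to one,
\begin{equation}\label{conf}
\eta_t\in\{\alpha\le3\gamma\}\cup\cT_{2\delta}\qquad\text{for all }t\in[\eps u_0,T].
\end{equation}
All the statements which follow hold with probability tending to one. Choose $h>0$ such that $\alpha_t$ varies by less than $\gamma$ on every interval of length $2h$. Let $\alpha_t>3\gamma$ and $t\ge h$. Then $[t-2h,t]$ contains an interval $[jh,(j+1)h]$ with $j\ge0$, on which $\alpha\ge2\gamma$. By Step 1, $\eta$ visits $\cT_\delta$ during it. Lemma \ref{tube}, applied at the first visit after each of the finitely many times $jh$, gives $\eta_t\in\cT_{2\delta}$.

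If instead $t<h$, then $\alpha(p\ein)>0$. By Lemmas \ref{global} and \ref{short}, $\eta_{\eps u_0}\in\cT_\delta$ for large $u_0$, and $\Theta(\eta_{\eps u_0})\to\theta_0$. Lemma \ref{tube} applies again.

\textbf{Step 3: the limit.} Let $f$ vanish for $\alpha\le4\gamma$. Then $f(\alpha,\Theta)$ is smooth on $\{\alpha<4\gamma\}\cup\cO$. Start the process $f(\alpha,\Theta)(\eta_t)$ at time $\eps u_0$, and stop it when \eqref{conf} fails. By \eqref{theta} it has bounded drift and bracket rate, so it is tight.

Take $f=\chi_n(\alpha)e^{i\theta}$ for cutoffs $\chi_n$ increasing to the indicator of $(0,\infty)$, and use a diagonal subsequence. This defines a continuous limit $\theta_t$ on $\{\alpha(\rho_t)>0\}$. There $\eta_t\to\rho_t\pi_{m_t}$ by \eqref{conf}, since $\delta$ is arbitrary. Elsewhere the same convergence holds in measure by Lemma \ref{global}, because the equilibrium is unique. We can now pass to the limit in It\^o's formula. By Lemma \ref{rotassu}, this gives the martingale problem. The entrance law is identified in the next subsection. \qed

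\subsection{Proof of (c)}
Compare two solutions with the same initial $\rho$, and put $\varrho_t=\int_0^t|m_u-m'_u|\,du$. Synchronous coupling in \eqref{FP} gives $\|\rho_t-\rho'_t\|\le C\varrho_t$.

Since $|m_t|\le\sr(\rho_t)$, the derivative $\dot\alpha_t$ is close to $\alpha'(\rho_t)$ near a zero of $\alpha$. Before the first tangency, the zeros of $\alpha$ are therefore isolated, and $\alpha$ changes sign at each. Whenever $r_t=0$ on an interval, or $r_t=\sr(\rho_t)$ with $\alpha_t>0$, the coefficients are locally Lipschitz and uniqueness is standard.

In (a), every state $(\rho,\theta,\zeta)$ which is not a tangency forces one of these two situations for a short time, except when $\zeta=\alpha=0<\alpha'$. In (b), we condition successively at the zeros of $\alpha$. In both cases it remains to prove uniqueness for a short time from a state with $\alpha=0<\alpha'$.

Start there at time $0$. By \eqref{crit} and \eqref{rotcoef}, every solution satisfies
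\[
r_t^2=(c_1+o(1))\,t,\qquad\Gamma(\rho_t)=(c_2+o(1))/t\qquad(t\to0),
\]
with $c_1,c_2>0$ and deterministic bounds on the errors. So on a fixed interval $(0,t_1]$,
\begin{equation}\label{sing}
|r_t-r'_t|\le Ct^{-1/2}\varrho_t,\qquad|\Gamma(\rho_t)^{1/2}-\Gamma(\rho'_t)^{1/2}|\le Ct^{-3/2}\varrho_t .
\end{equation}
In (a), the first bound and Gr\"onwall's lemma give uniqueness, since $t^{-1/2}$ is integrable.

In (b), let $n\ne0$ be an integer. The bounded function $e(t)=\E\,e^{in\theta_t}$ satisfies $te'=-\nu e+o(1)$, where $\nu=n^2c_2/\lambda>0$. Hence
\[
e(t)=t^{-\nu}\int_0^tu^{\nu-1}o(1)\,du\to0 .
\]
So the law of $\theta_h$ tends to the uniform law as $h\to0$. This is the entrance law claimed in (b).

Couple two solutions up to time $h$ so that $\E|\theta_h-\theta'_h|^2=o(1)$, for suitable lifts to $\R$. After time $h$ each solves $d\theta=V\,dt+\sqrt{2\Gamma/\lambda}\,d\beta$ with Lipschitz coefficients, and we drive both by the same $\beta$. Let $\Delta_t=\sup_{h\le u\le t}|\theta_u-\theta'_u|$. We have $\varrho_h\le Ch^{3/2}$ and $\dot\varrho\le Ct^{-1/2}\varrho+Ct^{1/2}\Delta$, so
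\[
\varrho_t\le C\big(h^{3/2}+t^{3/2}\Delta_t\big).
\]
The factor $t^{3/2}$ cancels the singularity in \eqref{sing}. By Doob's inequality,
\[
\E\Delta_t^2\le o(1)+C\int_h^t(h/u)^3\,du+C\int_h^t\E\Delta_u^2\,du .
\]
The middle term is $O(h)$. By Gr\"onwall's lemma, $\E\varrho_{t_1}^2\to0$ as $h\to0$. The two solutions therefore have the same law on $[0,t_1]$. \qed

\end{document}
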